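\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newcommand{\kk}{\Bbbk}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Qcoh}{\operatorname{Qcoh}}
\newcommand{\rMod}{\operatorname{Mod-}\hskip -2pt}
\newcommand{\rGr}{\operatorname{Gr-}\hskip -2pt}
\newcommand{\rQgr}{\operatorname{Qgr-}\hskip -2pt}
\newcommand{\rTors}{\operatorname{Tors-}\hskip -2pt}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{hypothesis}[equation]{Hypothesis}
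\newtheorem{example}[equation]{Example}

\begin{document}

\title{Closed subcategories of quotient categories without exact products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Grothendieck category, quotient category, closed subcategory, noncommutative projective scheme, Sklyanin algebra}
\subjclass[2020]{Primary: 18E10, 18E35. Secondary: 14A22, 16S38.}

\begin{abstract}
Let $Y$ be a localizing subcategory of a Grothendieck category $X$. When products in $X$ are exact, Rogalski has matched the closed subcategories of $X/Y$ with the $Y$-closed subcategories of $X$. We classify the closed subcategories of $X/Y$ with no hypothesis on $X$, by ideals in an arbitrary set of generators, and we find the precise condition under which his correspondence survives. We prove that it survives whenever products are exact locally, in a suitable sense. This covers modules over any quasi-coherent algebra on a quasi-compact separated scheme. For skew polynomial rings and three-dimensional Sklyanin algebras $B$ the local condition is also necessary: the correspondence holds for all quotients of $\rQgr B$ if and only if the deformation parameters have finite order.
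\end{abstract}

\maketitle

\section{Introduction}

A scheme can be studied through its category of quasi-coherent sheaves, and one form of noncommutative geometry allows any Grothendieck category $X$ to play the role of a space. Closed subschemes are then modeled by \emph{closed} subcategories, the full subcategories stable under subquotients and products. Requiring direct sums in place of products gives the \emph{weakly closed} subcategories. Open subschemes are modeled by the quotients $X/Y$ by localizing subcategories $Y$. The model is faithful in the classical cases. Closed subcategories of $\rMod R$ come from ideals of $R$ \cite[Proposition 6.4.1]{Ros95}. Those of $\Qcoh V$ come from closed subschemes if the scheme $V$ is quasi-projective over a field \cite[Theorem 4.1]{Smi02}, locally noetherian \cite[Theorem 1.3]{Kan15}, or separated (a theorem of Gabber, \cite[Proposition 3.18]{Bra}).

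This paper is about the relation between the closed subcategories of $X$ and those of $X/Y$. Write $\pi: X \to X/Y$ for the quotient functor and $\omega$ for its right adjoint. Following Rogalski \cite{Rog24}, a closed subcategory of $X$ is \emph{$Y$-closed} if it is stable under $\omega\pi$ and is generated by its $Y$-torsionfree objects. For a closed subcategory $\mc{Z}$ of $X/Y$, let $\wh{\mc{Z}} \subseteq X$ be generated by the $Y$-torsionfree objects $N$ with $\pi(N) \in \mc{Z}$. The main theorem of \cite{Rog24}, whose form was anticipated by Smith \cite[Proposition 7.10]{Smi02}, states that $Z \mapsto \pi(Z)$ and $\mc{Z} \mapsto \wh{\mc{Z}}$ are inverse bijections
\begin{equation}
\label{eq:bij}
\{ Y\text{-closed subcategories of } X \} \longleftrightarrow \{ \text{closed subcategories of } X/Y \},
\end{equation}
provided that $X$ has exact products (condition (AB4*)). If $X$ has a set of compact projective generators, Rogalski also describes its closed subcategories by ideals in these generators.

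Exactness of products is essentially an affine condition. For a divisorial noetherian scheme $V$, Kanda proved that $\Qcoh V$ is (AB4*) only when $V$ is affine \cite[Theorem 1.1]{Kan19}. So even $X = \Qcoh \mb{P}^1$ is outside the scope of the theorem. On the other hand, \cite[Example 5.9]{Rog24} shows that the hypothesis cannot simply be deleted. Two problems result: (1) describe the closed subcategories of $X/Y$ for arbitrary $X$; and (2) decide for which $X$ the bijection \eqref{eq:bij} remains true.

Our first result solves (1). Fix any set of generators $S = \{ O_{\alpha} \}$ of $X$. An \emph{ideal} in $S$ is a family $J$ of subobjects $J_{\alpha} \subseteq O_{\alpha}$ respected by all morphisms between the generators. A \emph{$Y$-cover} of $O_{\alpha}$ is a morphism $p: \bigoplus_i O_{\beta_i} \to O_{\alpha}$ with cokernel in $Y$, and a \emph{cover} is one with cokernel zero. Put $p(J) = p(\bigoplus_i J_{\beta_i})$. We call $J$ \emph{$Y$-closed} if $J_{\alpha}/p(J)$ is the $Y$-torsion subobject of $O_{\alpha}/p(J)$ for all $\alpha$ and all $Y$-covers $p$ of $O_{\alpha}$.

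\begin{theorem}[Theorem~\ref{thm:ideals}]
\label{thm:main1}
Let $X$ be any Grothendieck category, $S$ any set of generators, and $Y$ any localizing subcategory.
\begin{enumerate}
\item The closed subcategories of $X/Y$ are in bijection with the $Y$-closed ideals $J$ in $S$. The subcategory $\mc{Z}$ attached to $J$ is generated by the objects $\pi(O_{\alpha}/J_{\alpha})$.
\item The category $\wh{\mc{Z}}$ is closed in $X$ if and only if, for each $\alpha$, there is a least subobject among the $p(J)$, where $p$ ranges over the covers of $O_{\alpha}$. The bijection \eqref{eq:bij} holds if and only if this is so for every $Y$-closed ideal.
\end{enumerate}
\end{theorem}

Letzter \cite{Let07} showed that a closed subcategory is determined by a subobject of a generator. The case $Y = 0$ of Theorem~\ref{thm:main1} says which subobjects occur, and it removes both compactness and projectivity from \cite[Theorem 1.1]{Rog24}. Rogalski notes that the Gabriel--Popescu theorem reduces problem (1) in principle to a module category. Our description is direct and takes place inside $X$.

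For problem (2) we want a condition on $X$ alone. In Definition~\ref{def:local} we call $X$ \emph{locally (AB4*)} if it is covered by finitely many (AB4*) quotient categories, each obtained by a localization that behaves like the inversion of a central element. Every (AB4*) category qualifies, with a cover having one member. The following is our main result.

\begin{theorem}[Theorem~\ref{thm:local}, Propositions~\ref{prop:scheme} and \ref{prop:graded}]
\label{thm:main2}
If $X$ is locally (AB4*), then \eqref{eq:bij} is a bijection for every localizing subcategory $Y$, and finite unions of closed subcategories of $X$ are closed. The following categories are locally (AB4*):
\begin{enumerate}
\item $\Qcoh \mc{A}$, for any quasi-coherent algebra $\mc{A}$ on a quasi-compact separated scheme;
\item $\rQgr B$, for any finitely generated connected graded algebra $B$ which is finite over its center.
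\end{enumerate}
\end{theorem}

There is no noetherian hypothesis in (1), and no restriction on $Y$. For instance, if $V$ is quasi-compact and separated, the closed subcategories of $(\Qcoh V)/Y$ correspond to the closed subschemes of $V$ whose structure sheaf is $Y$-torsionfree (Corollary~\ref{cor:subschemes}).

One might expect \eqref{eq:bij} to hold for any $X$ which is smooth and proper in a homological sense. Our last result shows that this is false, and that for two standard families of noncommutative projective spaces Theorem~\ref{thm:main2} is exactly as general as it can be.

\begin{theorem}[Theorem~\ref{thm:dichotomy}]
\label{thm:main3}
Let $X = \rQgr B$, where $B$ is either a skew polynomial ring with parameters $q_{ij}$, or a three-dimensional Sklyanin algebra over an algebraically closed field of characteristic zero, with automorphism $\sigma$. The following are equivalent:
\begin{enumerate}
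\item[(i)] $X$ is locally (AB4*);
\item[(ii)] \eqref{eq:bij} is a bijection for every $Y$;
\item[(iii)] for every $Y$, each closed subcategory of $X/Y$ is the image of some closed subcategory of $X$;
\item[(iv)] all products $q_{ij}q_{jl}q_{li}$ are roots of unity, respectively $\sigma$ has finite order.
\end{enumerate}
\end{theorem}

The obstruction in the generic case is a line module. Smith and Zhang \cite{SZ98} studied the weakly closed, non-closed subcategories that line modules generate. We show that once a suitable sequence of points is removed from $X$, the line becomes a closed point of the quotient, and that this point is not the image of any closed subcategory of $X$. We do not claim that the local (AB4*) condition is necessary outside the families in Theorem~\ref{thm:main3}. In general the necessary and sufficient condition is Theorem~\ref{thm:main1}(2).

\section{Categorical background}
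\label{sec:background}

Throughout, $X$ is a Grothendieck category. Subcategories are full and closed under isomorphism, and all index sets are small. We use \cite{Gab62} and \cite{Pop73} for standard facts. In particular, $X$ is complete and well-powered, and a direct sum embeds in the corresponding product.

Suppose that $T$ is a subcategory closed under subobjects and products. Each $M \in X$ has a least subobject $r_T(M)$ with $M/r_T(M) \in T$, namely the intersection of the kernels of all morphisms from $M$ to objects of $T$. Any morphism $M \to M'$ carries $r_T(M)$ into $r_T(M')$. For any subcategory $T$, we write $Q(T)$ for the subcategory of quotients of objects of $T$. The next lemma is the usual way in which exact products are used; compare the proof of \cite[Theorem 4.4(2)]{Rog24}.

\begin{lemma}
\label{lem:Q}
If $T$ is closed under subobjects and products, then $Q(T)$ is weakly closed. If $X$ is also (AB4*), then $Q(T)$ is closed.
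\end{lemma}
\begin{proof}
The category $T$ is closed under direct sums, and hence so is $Q(T)$. A subobject of a quotient of $N$ is a quotient of a subobject of $N$. This proves the first claim. The second holds because under (AB4*) a product of epimorphisms is an epimorphism.
\end{proof}

\begin{lemma}
\label{lem:least}
Let $\{O_{\alpha}\}$ generate $X$. A weakly closed subcategory $Z$ is closed if and only if each $O_{\alpha}$ has a least subobject $I_{\alpha}$ with $O_{\alpha}/I_{\alpha} \in Z$.
\end{lemma}
\begin{proof}
If $Z$ is closed, take $I_{\alpha} = r_Z(O_{\alpha})$. Conversely, suppose that the $I_{\alpha}$ exist. If $M \in Z$, then every morphism $O_{\alpha} \to M$ kills $I_{\alpha}$. Any $M$ with this last property is a quotient of a direct sum of objects $O_{\alpha}/I_{\alpha}$, and so lies in $Z$. The property is inherited by products.
\end{proof}

Now let $Y$ be a localizing subcategory, that is, a weakly closed subcategory which is closed under extensions. The largest subobject of $M$ in $Y$ is denoted $\tau(M)$, and $M$ is \emph{$Y$-torsionfree} if $\tau(M) = 0$. Subobjects and products of $Y$-torsionfree objects are $Y$-torsionfree. For $K \subseteq M$, the \emph{saturation} $\wt{K} \subseteq M$ is defined by $\wt{K}/K = \tau(M/K)$. The functor $\pi$ is exact and preserves direct sums. The functor $\omega$ is left exact, preserves products, takes $Y$-torsionfree values, and satisfies $\pi\omega \cong \mathrm{id}$. The unit $M \to \omega\pi(M)$ has kernel $\tau(M)$ and cokernel in $Y$.

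An exact functor between Grothendieck categories with a fully faithful right adjoint may be identified with the quotient functor by its kernel. If $Y_1 \subseteq Y_2$ are localizing, with functors $\pi_i$ and $\omega_i$, then $X/Y_2$ is the quotient of $X/Y_1$ by $\pi_1(Y_2)$. The section functor of this quotient is $\pi_1\omega_2$, and $\omega_1\pi_1\omega_2 \cong \omega_2$.

We recall the terminology of \cite[Section 4]{Rog24}. A weakly closed $Z \subseteq X$ is \emph{$Y$-essentially stable} if $\omega\pi(Z) \subseteq Z$. The subcategory generated by the $Y$-torsionfree objects of $Z$ is written $Z'$. We say that $Z$ is \emph{$Y$-weakly closed} if it is $Y$-essentially stable and $Z = Z'$. For a weakly closed $\mc{Z} \subseteq X/Y$, put
\[
T(\mc{Z}) = \{ N \in X \mid N \text{ is $Y$-torsionfree and } \pi(N) \in \mc{Z} \}, \qquad \wh{\mc{Z}} = Q(T(\mc{Z})).
\]

\begin{proposition}[{\cite[Proposition 4.2, Theorem 4.3]{Rog24}}]
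\label{prop:weak}
If $Z$ is weakly closed in $X$, then $Z'$ and $\pi(Z)$ are weakly closed. The maps $Z \mapsto \pi(Z)$ and $\mc{Z} \mapsto \wh{\mc{Z}}$ are inverse bijections between the $Y$-weakly closed subcategories of $X$ and the weakly closed subcategories of $X/Y$.
\end{proposition}

The next lemma isolates the part of the proof of \cite[Theorem 4.4]{Rog24} which is valid in every Grothendieck category.

\begin{lemma}
\label{lem:T}
\begin{enumerate}
\item A weakly closed $\mc{Z} \subseteq X/Y$ is closed if and only if $T(\mc{Z})$ is closed under products.
\item If $Z$ is weakly closed and $Y$-essentially stable, then $T(\pi(Z))$ consists of the $Y$-torsionfree objects of $Z$. If moreover $Z$ is closed, then $\pi(Z)$ is closed.
\item The bijection \eqref{eq:bij} holds if and only if $\wh{\mc{Z}}$ is closed for every closed $\mc{Z} \subseteq X/Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
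(1) If $\mc{Z}$ is closed and $N_{\lambda} \in T(\mc{Z})$, then $\prod N_{\lambda}$ embeds in $\prod \omega\pi(N_{\lambda}) = \omega(\prod \pi(N_{\lambda}))$, which lies in $T(\mc{Z})$. For the converse, use $\prod \mc{M}_{\lambda} \cong \pi(\prod \omega(\mc{M}_{\lambda}))$.

(2) If $N$ is $Y$-torsionfree and $\pi(N) \cong \pi(M)$ with $M \in Z$, then $N$ embeds in $\omega\pi(M) \in Z$. This gives the first claim, and the second follows from (1).

(3) Combine (2) with Proposition~\ref{prop:weak}.
\end{proof}

\section{Closed subcategories and ideals in a set of generators}
\label{sec:generators}

In this section $Y$ is any localizing subcategory of $X$, and $S = \{ O_{\alpha} \}$ is any set of generators. As a substitute for projectivity we lift morphisms after passing to a cover. These covers are the ones familiar from the formulation of the Gabriel--Popescu theorem in terms of linear sites \cite{Low04}.

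\begin{definition}
An \emph{ideal} in $S$ is a family $J = \{ J_{\alpha} \subseteq O_{\alpha} \}$ with $f(J_{\beta}) \subseteq J_{\alpha}$ for all $f: O_{\beta} \to O_{\alpha}$. A \emph{$Y$-cover} of $O_{\alpha}$ is a morphism $p = (p_i): \bigoplus_i O_{\beta_i} \to O_{\alpha}$ with cokernel in $Y$. It is a \emph{cover} if it is an epimorphism. Write $p(J) = \sum_i p_i(J_{\beta_i})$. The ideal $J$ is \emph{$Y$-closed} if
\[
J_{\alpha} = \wt{p(J)} \quad \text{for every $\alpha$ and every $Y$-cover $p$ of $O_{\alpha}$.}
\]
An object $M$ is \emph{annihilated by $J$} if for all $\alpha$, every morphism $O_{\alpha} \to M$ kills $J_{\alpha}$.
\end{definition}

Taking $p = \mathrm{id}$ shows that $O_{\alpha}/J_{\alpha}$ is $Y$-torsionfree when $J$ is $Y$-closed. If $X = \rMod R$ and $S = \{R\}$, a $Y$-cover is a generating family of a right ideal $I$ with $R/I \in Y$, and $p(J) = IJ$. So in this case the definition reduces to the condition $J = \wt{IJ}$ found in \cite[Section 5]{Rog24}.

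\begin{lemma}
\label{lem:descent}
Let $J$ be a $Y$-closed ideal. Let $q: N \to M$ be a morphism with cokernel in $Y$, where $M$ is $Y$-torsionfree. If $qg$ kills $J_{\beta}$ for all $\beta$ and all $g: O_{\beta} \to N$, then $M$ is annihilated by $J$.
\end{lemma}
\begin{proof}
Let $f: O_{\alpha} \to M$, and form the fiber product $F = N \times_M O_{\alpha}$. The cokernel of $F \to O_{\alpha}$ embeds in that of $q$. Composing with an epimorphism $\bigoplus_i O_{\beta_i} \to F$ therefore gives a $Y$-cover $p$ of $O_{\alpha}$ such that every $fp_i$ factors through $q$. By hypothesis $f$ kills $p(J)$. Then $f(J_{\alpha})$ is a quotient of $J_{\alpha}/p(J) \in Y$, and it is zero because $M$ is $Y$-torsionfree.
\end{proof}

\begin{theorem}
\label{thm:ideals}
For a closed subcategory $\mc{Z}$ of $X/Y$, let $J(\mc{Z}) = \{ r_{T(\mc{Z})}(O_{\alpha}) \}$. For a $Y$-closed ideal $J$, let
\[
\mc{V}(J) = \{ \mc{M} \in X/Y \mid \omega(\mc{M}) \text{ is annihilated by } J \}.
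\]
\begin{enumerate}
\item These operations are inverse bijections between the closed subcategories of $X/Y$ and the $Y$-closed ideals in $S$. The category $\mc{V}(J)$ is generated by the objects $\pi(O_{\alpha}/J_{\alpha})$.
\item Let $\mc{Z} = \mc{V}(J)$ and $K \subseteq O_{\alpha}$. Then $O_{\alpha}/K \in \wh{\mc{Z}}$ if and only if $K \supseteq p(J)$ for some cover $p$ of $O_{\alpha}$.
\item The category $\wh{\mc{Z}}$ is closed if and only if, for each $\alpha$, the set $\{ p(J) \mid p \text{ a cover of } O_{\alpha} \}$ has a least element. The bijection \eqref{eq:bij} holds if and only if this is so for every $Y$-closed ideal $J$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $\mc{Z}$ be closed, and write $T = T(\mc{Z})$. By Lemma~\ref{lem:T}(1) the family $J = J(\mc{Z})$ is defined, and it is an ideal because $r_T$ is functorial. Let $p$ be a $Y$-cover of $O_{\alpha}$. We have $p(J) \subseteq J_{\alpha}$, and $O_{\alpha}/J_{\alpha}$ is $Y$-torsionfree, so $\wt{p(J)} \subseteq J_{\alpha}$. The induced morphism
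\begin{equation}
\label{eq:induced}
\bigoplus_i O_{\beta_i}/J_{\beta_i} \longrightarrow O_{\alpha}/p(J)
\end{equation}
has source in $T$ and cokernel in $Y$. Hence $\pi(O_{\alpha}/p(J)) \in \mc{Z}$, so $O_{\alpha}/\wt{p(J)} \in T$, and therefore $J_{\alpha} \subseteq \wt{p(J)}$. Thus $J$ is $Y$-closed.

If $\mc{M} \in \mc{Z}$, then $\omega(\mc{M}) \in T$, so $\mc{M} \in \mc{V}(J)$. If $\mc{M} \in \mc{V}(J)$, then $\omega(\mc{M})$ is a quotient of a direct sum of objects $O_{\alpha}/J_{\alpha} \in T$. Applying $\pi$ gives $\mc{M} \in \mc{Z}$. So $\mc{V}(J(\mc{Z})) = \mc{Z}$, and this category is generated by the $\pi(O_{\alpha}/J_{\alpha})$.

Now start with any $Y$-closed ideal $J$. The category $\mc{V}(J)$ is closed under subobjects and products, since $\omega$ preserves monomorphisms and products. If $\mc{N} \to \mc{M}$ is an epimorphism with $\mc{N} \in \mc{V}(J)$, then $\omega(\mc{N}) \to \omega(\mc{M})$ has cokernel in $Y$, and Lemma~\ref{lem:descent} gives $\mc{M} \in \mc{V}(J)$. So $\mc{V}(J)$ is closed.

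Because $J$ is an ideal, Lemma~\ref{lem:descent} also applies to the natural morphism $O_{\alpha} \to \omega\pi(O_{\alpha}/J_{\alpha})$. It shows that $O_{\alpha}/J_{\alpha} \in T(\mc{V}(J))$. On the other hand, every $N \in T(\mc{V}(J))$ embeds in $\omega\pi(N)$ and so is annihilated by $J$. These two facts say that $J(\mc{V}(J)) = J$.

(2) If $p$ is a cover, then \eqref{eq:induced} is an epimorphism, so $O_{\alpha}/p(J)$ and its quotients lie in $\wh{\mc{Z}}$. Conversely, let $N \to O_{\alpha}/K$ be an epimorphism with $N \in T(\mc{Z})$. An epimorphism from a direct sum of generators onto $N \times_{O_{\alpha}/K} O_{\alpha}$ yields a cover $p$ of $O_{\alpha}$ for which each composite $O_{\beta_i} \to O_{\alpha} \to O_{\alpha}/K$ factors through $N$. Since $N$ is annihilated by $J$, we get $p(J) \subseteq K$.

(3) This follows from (2), Lemma~\ref{lem:least}, and Lemma~\ref{lem:T}(3).
\end{proof}

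\begin{corollary}
\label{cor:Y0}
The closed subcategories of any Grothendieck category $X$ correspond bijectively to the ideals $J$ in $S$ such that $p(J) = J_{\alpha}$ for every cover $p$ of every $O_{\alpha}$. If all $O_{\alpha}$ are projective, every ideal has this property.
\end{corollary}
\begin{proof}
The first statement is the case $Y = 0$ of the theorem. If $O_{\alpha}$ is projective, a cover $p$ has a section $s$. The $i$th component of $s$ maps $J_{\alpha}$ into $J_{\beta_i}$. Since $\bigoplus O_{\beta_i}/J_{\beta_i}$ embeds in the product, $s(J_{\alpha}) \subseteq \bigoplus J_{\beta_i}$. Thus $J_{\alpha} = ps(J_{\alpha}) \subseteq p(J) \subseteq J_{\alpha}$.
\end{proof}

\section{Locally (AB4*) categories and their quotients}
\label{sec:local}

Let $x$ be a central element of a ring and $N$ a module. Then $N[x^{-1}]$ is a direct limit of copies of $N$, so each of its elements comes from a module which has the same properties as $N$. We turn this observation into a definition. Localizing subcategories used to form charts are denoted by $C$ or $C_i$, with functors $\pi_C, \omega_C$ or $\pi_i, \omega_i$. The letters $\pi$ and $\omega$ without subscripts still refer to $Y$.

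\begin{definition}
\label{def:local}
\begin{enumerate}
\item An object $N_1$ is \emph{dominated} by $N$ if $N_1$ belongs to every weakly closed subcategory containing $N$, and $N_1$ is torsionfree for every localizing subcategory for which $N$ is torsionfree.
\item A localizing subcategory $C$ is \emph{central} if $X$ has a set of generators $S$ with the following property: for all $O \in S$ and $N \in X$, every morphism $O \to \omega_C\pi_C(N)$ factors through an object dominated by $N$.
\item $X$ is \emph{locally (AB4*)} if there are central localizing subcategories $C_1, \dots, C_n$ such that $\bigcap_i C_i = 0$ and each $X/C_i$ is (AB4*).
\end{enumerate}
\end{definition}

The zero subcategory is central, so (AB4*) categories are locally (AB4*). We do not ask that $\omega_C\pi_C(N)$ itself be dominated by $N$. This is important in the absence of chain conditions, since there is then no reason for $\omega_C\pi_C$ to preserve $Y$-torsionfree objects.

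\begin{lemma}
\label{lem:central}
If $C$ is central, then every weakly closed subcategory $Z$ of $X$ is $C$-essentially stable.
\end{lemma}
\begin{proof}
Let $N \in Z$. The object $\omega_C\pi_C(N)$ is the sum of the images of the morphisms from the generators to it. Each such image is a subquotient of an object dominated by $N$, and so lies in $Z$.
\end{proof}

Next we give a gluing lemma. For locally noetherian schemes, the reduction of weakly closed subcategories to affine charts is carried out in \cite[Section 8]{Kan15}.

\begin{lemma}
\label{lem:glue}
Let $C_1, \dots, C_n$ be localizing subcategories with $\bigcap_i C_i = 0$. Let $Z$ be weakly closed and $C_i$-essentially stable for all $i$.
\begin{enumerate}
\item $M \in Z$ if and only if $\pi_i(M) \in \pi_i(Z)$ for all $i$.
\item $Z$ is closed if and only if $\pi_i(Z)$ is closed in $X/C_i$ for all $i$.
\end{enumerate}
\end{lemma}
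\begin{proof}
For any $M$, the kernel of $M \to \bigoplus_{i=1}^n \omega_i\pi_i(M)$ lies in every $C_i$, so this morphism is a monomorphism. Also $\omega_i(\pi_i(Z)) \subseteq Z$ by hypothesis. This proves (1).

The forward implication of (2) is Lemma~\ref{lem:T}(2). Conversely, suppose that each $\pi_i(Z)$ is closed, and let $M_{\lambda} \in Z$. Products are left exact and commute with finite direct sums, so there is a monomorphism
\[
\prod_{\lambda} M_{\lambda} \longrightarrow \bigoplus_{i=1}^n \prod_{\lambda} \omega_i\pi_i(M_{\lambda}) = \bigoplus_{i=1}^n \omega_i \Big( \prod_{\lambda} \pi_i(M_{\lambda}) \Big).
\]
The object on the right lies in $Z$.
\end{proof}

In the next statement, $Z_1 \cup Z_2$ is the smallest weakly closed subcategory containing $Z_1$ and $Z_2$.

\begin{theorem}
\label{thm:local}
Let $X$ be locally (AB4*), and let $Y$ be any localizing subcategory.
\begin{enumerate}
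\item If $Z$ is weakly closed and its $Y$-torsionfree objects are closed under products, then $Z'$ is closed. In particular, $Z'$ is closed whenever $Z$ is.
\item If $\mc{Z}$ is closed in $X/Y$, then $\wh{\mc{Z}}$ is $Y$-closed in $X$. The maps $Z \mapsto \pi(Z)$ and $\mc{Z} \mapsto \wh{\mc{Z}}$ are inverse bijections as in \eqref{eq:bij}.
\item If $Z_1$ and $Z_2$ are closed in $X$, then so is $Z_1 \cup Z_2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $C_1, \dots, C_n$ as in Definition~\ref{def:local}(3). By Lemmas~\ref{lem:central} and \ref{lem:glue}, a weakly closed $W \subseteq X$ is closed if and only if every $\pi_i(W)$ is closed.

(1) Let $T$ consist of the $Y$-torsionfree objects of $Z$, so that $Z' = Q(T)$. The category $T$ is closed under subobjects and products. By Definition~\ref{def:local}(1), it also contains every object dominated by one of its objects.

Fix $i$, and choose generators $\{ O_{\alpha} \}$ which exhibit $C_i$ as central. Put $J_{\alpha} = r_T(O_{\alpha})$ and
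\[
T_i = \{ \mc{N} \in X/C_i \mid \omega_i(\mc{N}) \text{ is annihilated by } J \}.
\]
This subcategory of $X/C_i$ is closed under subobjects and products. We claim that
\[
\pi_i(T) \subseteq T_i \subseteq \pi_i(Z').
\]
If $N \in T$, any morphism $O_{\alpha} \to \omega_i\pi_i(N)$ factors through an object dominated by $N$. That object lies in $T$, so the morphism kills $J_{\alpha}$. This is the first inclusion. If $\mc{N} \in T_i$, then $\omega_i(\mc{N})$ is a quotient of a direct sum of objects $O_{\alpha}/J_{\alpha} \in T$. So $\omega_i(\mc{N}) \in Z'$, and the second inclusion follows on applying $\pi_i$.

Since $\pi_i$ is exact and $\pi_i(Z')$ is weakly closed, the claim gives
\[
\pi_i(Z') \subseteq Q(\pi_i(T)) \subseteq Q(T_i) \subseteq \pi_i(Z').
\]
Thus $\pi_i(Z') = Q(T_i)$, which is closed by Lemma~\ref{lem:Q} because $X/C_i$ is (AB4*). This holds for all $i$, so $Z'$ is closed.

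(2) By Proposition~\ref{prop:weak}, the category $Z = \wh{\mc{Z}}$ is $Y$-weakly closed and $\pi(Z) = \mc{Z}$. By Lemma~\ref{lem:T}, its $Y$-torsionfree objects form $T(\mc{Z})$, which is closed under products. So $Z = Z'$ is closed by (1). Now apply Lemma~\ref{lem:T}(3).

(3) By \cite[Proposition 6.6]{Rog24}, quotient functors commute with the union of two weakly closed subcategories, and in an (AB4*) category the union of two closed subcategories is closed. Hence $\pi_i(Z_1 \cup Z_2) = \pi_i(Z_1) \cup \pi_i(Z_2)$ is closed for each $i$.
\end{proof}

\section{Examples}
\label{sec:examples}

We now verify the local (AB4*) condition in the two settings of Theorem~\ref{thm:main2}.

Let $V$ be a quasi-compact separated scheme and $\mc{A}$ a quasi-coherent $\mc{O}_V$-algebra, not necessarily commutative. Let $\Qcoh \mc{A}$ be the Grothendieck category of right $\mc{A}$-modules which are quasi-coherent over $\mc{O}_V$. Tensor products and $\sHom$ are taken over $\mc{O}_V$. We need two standard facts \cite[Section 01PD]{Stacks}. First, every quasi-coherent sheaf is a filtered colimit of finitely presented ones. Therefore the modules $\mc{G} \otimes \mc{A}$, with $\mc{G}$ finitely presented, generate $\Qcoh \mc{A}$. Second, if $U$ is a quasi-compact open subset and $\mc{H}$ is quasi-coherent, then any morphism $\mc{O}_U \to \mc{H}|_U$ extends to a morphism $\mc{F} \to \mc{H}$, where $\mc{F}$ is finitely presented and $\mc{F}|_U = \mc{O}_U$.

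\begin{proposition}
\label{prop:scheme}
The category $X = \Qcoh \mc{A}$ is locally (AB4*). Moreover, every weakly closed subcategory of $X$ is stable under $\mc{F} \otimes -$ for all $\mc{F} \in \Qcoh V$.
\end{proposition}
\begin{proof}
Choose a finite affine open cover $j_i: U_i \to V$, and let $C_i$ be the kernel of the restriction $j_i^*: X \to \rMod \mc{A}(U_i)$. This functor is exact with fully faithful right adjoint $j_{i*}$. So $X/C_i \simeq \rMod \mc{A}(U_i)$ is (AB4*), and $\omega_i\pi_i = j_{i*}j_i^*$. Clearly $\bigcap_i C_i = 0$. It remains to prove that each $C_i$ is central. Let $j: U \to V$ be one of the $j_i$.

We first show that weakly closed subcategories are stable under $j_*j^*$, by an argument of Gabber \cite[Lemma 3.17]{Bra}. Each $a \in \mc{O}(U)$ acts $\mc{A}$-linearly on $j_*j^*N$. Composing these endomorphisms with the unit gives a morphism $\bigoplus_{a \in \mc{O}(U)} N \to j_*j^*N$. For an affine open set $U'$, separatedness implies that $U \cap U'$ is affine and that $\mc{O}(U) \otimes_{\mb{Z}} \mc{O}(U') \to \mc{O}(U \cap U')$ is onto. So our morphism is onto on sections over $U'$, and it is an epimorphism. Consequently Lemma~\ref{lem:glue}(1) applies to every weakly closed $Z \subseteq X$.

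Let $N \in Z$ and $\mc{F} \in \Qcoh V$. Over each $U_i$, the module $\mc{F} \otimes N$ is a quotient of a direct sum of copies of $N$. Thus $\mc{F} \otimes N \in Z$, which is the second assertion. If $\mc{F}$ is finitely presented, then $\sHom(\mc{F}, N)$ is quasi-coherent, and over each $U_i$ it embeds in a finite direct sum of copies of $N$. So it too lies in $Z$. Next, let $Y$ be localizing and $N$ be $Y$-torsionfree. For $M \in Y$ we have $\mc{F} \otimes M \in Y$, and so
\[
\Hom_X(M, \sHom(\mc{F}, N)) \cong \Hom_X(\mc{F} \otimes M, N) = 0.
\]
We conclude that $\sHom(\mc{F}, N)$ is dominated by $N$, for all $N \in X$ and all finitely presented $\mc{F}$.

Finally, consider $f: \mc{G} \otimes \mc{A} \to j_*j^*N$ with $\mc{G}$ finitely presented. By adjunction, $f$ is a section of the quasi-coherent sheaf $\sHom(\mc{G}, N)$ over $U$. Extend this section to a morphism $\mc{F} \to \sHom(\mc{G}, N)$, with $\mc{F}$ finitely presented and $\mc{F}|_U = \mc{O}_U$. The extension corresponds to an $\mc{A}$-linear morphism $h: \mc{G} \otimes \mc{A} \to \sHom(\mc{F}, N)$. The identification $\sHom(\mc{F}, N)|_U = N|_U$ gives a morphism $\sHom(\mc{F}, N) \to j_*j^*N$. Its composite with $h$ agrees with $f$ over $U$, and hence equals $f$. So $f$ factors through an object dominated by $N$.
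\end{proof}

When $\mc{A} = \mc{O}_V$ the correspondence can be made explicit. The case $Y = 0$ of the following corollary is due to Gabber, and the affine case is \cite[Example 5.1]{Rog24}.

\begin{corollary}
\label{cor:subschemes}
Let $V$ be a quasi-compact separated scheme, and let $Y$ be any localizing subcategory of $\Qcoh V$. The closed subcategories of $(\Qcoh V)/Y$ correspond bijectively to the quasi-coherent ideals $\mc{I}$ such that $\mc{O}_V/\mc{I}$ is $Y$-torsionfree.
\end{corollary}
\begin{proof}
By \cite[Proposition 3.18]{Bra}, each closed subcategory of $\Qcoh V$ has the form $Z = \{ M \mid \mc{I}M = 0 \}$ for a unique quasi-coherent ideal $\mc{I}$. By Theorem~\ref{thm:local} it suffices to decide when $Z$ is $Y$-closed. We use repeatedly that weakly closed subcategories, including $Y$, are stable under tensoring.

Let $M \in Z$, and let $P = \omega\pi(M)$. Then $\mc{I}P$ is a quotient of $\mc{I} \otimes \operatorname{coker}(M \to P) \in Y$, so $\mc{I}P = 0$. Thus $Z$ is always $Y$-essentially stable. If $\mc{O}_V/\mc{I}$ is $Y$-torsionfree, it lies in $Z'$, and so does $M = M \otimes \mc{O}_V/\mc{I}$ for each $M \in Z$. Conversely, suppose that $Z = Z'$. For a $Y$-torsionfree $N \in Z$, the subsheaf $\wt{\mc{I}}N$ is a quotient of $N \otimes \wt{\mc{I}}/\mc{I} \in Y$, and so is zero. Hence $\wt{\mc{I}}$ annihilates all of $Z$, which forces $\wt{\mc{I}} = \mc{I}$.
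\end{proof}

Now let $B$ be a noetherian connected graded algebra over a field $\kk$. Let $\rGr B$ be the category of graded right modules, $\rTors B$ the subcategory of direct limits of finite-dimensional modules, and $\rQgr B = \rGr B/\rTors B$ \cite{AZ94}. We write $\ol{M}$ for the image of a module $M$ in $\rQgr B$. The objects $O(m) = \ol{B(m)}$ generate $\rQgr B$, and we put $O = O(0)$.

Suppose that $w \in B$ is a normal homogeneous element of positive degree, which is either central or a nonzerodivisor. Let $C_w \subseteq \rQgr B$ be the image of the category of $w$-power torsion modules. By the facts on iterated quotients in Section~\ref{sec:background},
\begin{equation}
\label{eq:chart}
(\rQgr B)/C_w \simeq \rGr B[w^{-1}] \qquad \text{and} \qquad \omega_{C_w}\pi_{C_w}(\ol{N}) = \ol{N[w^{-1}]},
\end{equation}
and $\Hom(O(m), \ol{N[w^{-1}]}) = N[w^{-1}]_{-m}$.

\begin{proposition}
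\label{prop:graded}
Let $B$ be a finitely generated connected graded $\kk$-algebra which is a finite module over its center. Then $X = \rQgr B$ is locally (AB4*).
\end{proposition}
\begin{proof}
The center is finitely generated by the Artin--Tate lemma, and $B$ is noetherian. Raising homogeneous generators of the center to suitable powers, we find central elements $x_1, \dots, x_n$ of a common degree $d > 0$ such that $B/\sum x_iB$ is finite-dimensional. A module lies in $\rTors B$ exactly when it is $x_i$-power torsion for all $i$. So the categories $C_i = C_{x_i}$ have zero intersection. Each $X/C_i$ is a category of graded modules by \eqref{eq:chart}, and is therefore (AB4*).

For any module $N$, multiplication by the $x_i$ gives morphisms $N(-d) \to N^{n}$ and $N^{n} \to N(d)$. The kernel of the first and the cokernel of the second are killed by all $x_i$, so they vanish in $X$. Hence the shifts by $d$ and $-d$ preserve every weakly closed subcategory of $X$. In particular they preserve every localizing subcategory, and being inverse equivalences they also preserve its torsionfree objects. It follows that $\ol{N(rd)}$ is dominated by $\ol{N}$ for all $r$.

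A morphism $O(m) \to \ol{N[x_i^{-1}]}$ is given by an element $ax_i^{-r}$ with $a \in N$. It factors through the morphism $\ol{N(rd)} \to \ol{N[x_i^{-1}]}$ induced by $y \mapsto yx_i^{-r}$. So $C_i$ is central.
\end{proof}

\section{Noncommutative projective spaces}
\label{sec:spaces}

In this section we construct closed subcategories of quotients of $X = \rQgr B$ which do not come from $X$, and we prove Theorem~\ref{thm:main3}.

\begin{hypothesis}
\label{hyp:line}
Let $B$ be a noetherian Artin--Schelter regular $\kk$-algebra with Hilbert series $(1-t)^{-n-1}$. Let $w \in B$ be a homogeneous normal nonzerodivisor of degree $e > 0$. Let $L$ be a finitely generated graded module on which $w$ acts injectively, with $\dim_{\kk} L_m = m+1$ for $m \gg 0$.
\end{hypothesis}

Under this hypothesis $X$ is locally noetherian, and $\Hom_X(O(m), \mc{M})$ is finite-dimensional for each noetherian object $\mc{M}$ \cite[Theorems 7.4 and 8.1]{AZ94}. Finitely generated graded modules have finite free resolutions, and hence have Hilbert polynomials. The Hilbert polynomial of $L/Lw$ is the constant $e$, so $\ol{L/Lw}$ is nonzero and has finite length.

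Define $\phi \in \operatorname{Aut}(B)$ by $\phi(b)w = wb$. For a graded module $M$, let $\Phi M$ be $M(-e)$ with the new action $y * b = y\phi(b)$. Then $\Phi$ induces an autoequivalence of $X$ with $\Phi O(m) \cong O(m-e)$. Right multiplication by $w$ is a natural transformation $\theta: \Phi \to \mathrm{id}$. The submodules $Lw^i$ of $L[w^{-1}]$, for $i \in \mb{Z}$, satisfy
\begin{equation}
\label{eq:layers}
Lw^i/Lw^{i+1} \cong \Phi^i(L/Lw).
\end{equation}

\begin{proposition}
\label{prop:counter}
Assume Hypothesis~\ref{hyp:line}, and let $s_1, \dots, s_t$ be the composition factors of $\ol{L/Lw}$. Suppose that
\begin{enumerate}
\item[(a)] no nonzero graded $B[w^{-1}]$-module has all of its graded pieces finite-dimensional; and
\item[(b)] for each $a$, the objects $\Phi^i s_a$ with $i \in \mb{Z}$ are pairwise nonisomorphic, and $\Hom_X(O(m), s_a) \neq 0$ for all $m \in \mb{Z}$.
\end{enumerate}
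Let $Y$ be the smallest localizing subcategory containing $\Sigma = \{ \Phi^i s_a \mid i \geq 0,\ 1 \leq a \leq t \}$. Then $\mc{L} = \pi(\ol{L})$ is simple, and the direct sums of copies of $\mc{L}$ form a closed subcategory $\mc{Z}$ of $X/Y$. No closed subcategory $Z$ of $X$ satisfies $\pi(Z) = \mc{Z}$.
\end{proposition}
\begin{proof}
Since $X$ is locally noetherian, $Y$ consists of the sums of finite length objects with composition factors in $\Sigma$. We have $Y \subseteq C_w$, while $\ol{L} \notin C_w$. In particular $\mc{L} \neq 0$.

\emph{Step 1: every nonzero graded submodule $L'$ of $L$ contains some $Lw^r$, and $\mc{L}$ is simple.} The Hilbert polynomials of $L'$ and $L/L'$ are integer-valued, are eventually nonnegative, and add up to $m+1$. So one of them is constant. If a module $M$ has bounded Hilbert function, then the graded pieces of $M[w^{-1}]$ are finite-dimensional, and so $M[w^{-1}] = 0$ by (a). As $w$ acts injectively on $L'$, it must be $L/L'$ that is $w$-power torsion. Since $L$ is finitely generated and $w$ is normal, $Lw^r \subseteq L'$ for some $r \geq 0$. By \eqref{eq:layers} we have $\ol{L/Lw^r} \in Y$, so $\pi(\ol{L'}) = \mc{L}$. Every subobject of $\mc{L}$ is the image of a submodule of $L$, so $\mc{L}$ is simple.

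\emph{Step 2: $\omega(\mc{L})$ is noetherian.} Put $L_{\infty} = \ol{L[w^{-1}]}$. By \eqref{eq:chart} and the inclusion $Y \subseteq C_w$, we have $\omega\pi(L_{\infty}) = L_{\infty}$. Left exactness of $\omega\pi$ now gives $\ol{L} \subseteq \omega(\mc{L}) \subseteq L_{\infty}$, with $\omega(\mc{L})/\ol{L} \in Y$. The object $L_{\infty}/\ol{L}$ is the union of its finite length subobjects $\ol{Lw^{-r}/L}$, which have composition factors $\Phi^{-i}s_a$ for $1 \leq i \leq r$.

If $\Phi^{-i}s_a \in \Sigma$, then $s_a \cong \Phi^c s_b$ for some $b$ and some $c \geq i$. By (b), each pair $(a,b)$ admits at most one such $c$. So the number $\nu$ of pairs $(i,a)$ with $i \geq 1$ and $\Phi^{-i}s_a \in \Sigma$ is finite. Therefore $\omega(\mc{L})/\ol{L}$ meets each $\ol{Lw^{-r}/L}$ in an object of length at most $\nu$. Being the union of these intersections, it has length at most $\nu$.

\emph{Step 3: $\mc{Z}$ is closed.} This is a form of Smith's criterion for a simple object to define a closed point \cite[Section 5]{Smi02}. The category $\mc{Z}$ is weakly closed because $\mc{L}$ is simple. By Step 2, the space
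\[
\Hom_{X/Y}(\pi O(m), \mc{L}) = \Hom_X(O(m), \omega(\mc{L}))
\]
has finite dimension, say $d_m$. An epimorphism from $\pi O(m)$ onto a direct sum of copies of $\mc{L}$ has linearly independent components, so there are at most $d_m$ copies. The subobjects $K$ of $\pi O(m)$ with quotient in $\mc{Z}$ thus have bounded colength. They are closed under finite intersections, so one of them is least. Lemma~\ref{lem:least} shows that $\mc{Z}$ is closed.

\emph{Step 4: $\mc{Z}$ does not lift.} Suppose that $Z \subseteq X$ is closed and $\pi(Z) = \mc{Z}$. Choose $M \in Z$ with $\pi(M) \cong \mc{L}$. Then $M/\tau(M)$ embeds in $\omega(\mc{L})$ with cokernel in $Y$, so it has nonzero intersection with $\ol{L}$. By Step 1, $Z$ contains some $\ol{Lw^r}$. Hence it contains $\Phi^i s_1$ for all $i \geq r$.

By (b) we have $\Hom_X(O, \Phi^i s_1) \cong \Hom_X(O(ie), s_1) \neq 0$. Choose nonzero morphisms $f_i: O \to \Phi^i s_1$, and let $P$ be the image of
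\[
(f_i): O \longrightarrow \prod_{i \geq r} \Phi^i s_1.
\]
Then $P$ is a noetherian object of $Z$. It has infinitely many nonisomorphic simple quotients, so it does not have finite length, and thus $P \notin Y$.

The transformation $\theta$ vanishes on $\ol{Lw^i/Lw^{i+1}}$, and so on its subquotient $\Phi^i s_1$. By naturality $f_i\theta_O = 0$ for all $i$. So $P$ is a quotient of $\ol{B/wB}$, and $P \in C_w$. Now $\pi(P)$ is a nonzero object of $\mc{Z}$, and so it contains $\mc{L}$. But the exact functor $X/Y \to X/C_w$ kills $\pi(P)$ and does not kill $\mc{L}$. This is a contradiction.
\end{proof}

In both examples below we use the following remark. If $R$ is a domain, $x \in R$ is a nonzero normal element, $R/xR$ is a domain, and $\ell \notin xR$, then $x$ acts injectively on $R/\ell R$. Indeed, an equation $bx = \ell c$ forces $c = c'x$ for some $c'$, and then $b = \ell c'$.

\begin{example}
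\label{ex:skew}
Let $\kk$ be any field, and let $B$ be the skew polynomial ring on $x_0, \dots, x_n$ with relations $x_jx_i = q_{ij}x_ix_j$, where $q_{ii} = q_{ij}q_{ji} = 1$. Put $q_{ijl} = q_{ij}q_{jl}q_{li}$, and suppose that $q_{012}$ is not a root of unity. Take
\[
w = x_0x_1x_2, \qquad L = B/\big( (x_0 + x_1 + x_2)B + x_3B + \dots + x_nB \big).
\]
Applying the remark to $R = B/(x_3, \dots, x_n)$ shows that $x_0, x_1, x_2$ act injectively on $L$. So Hypothesis~\ref{hyp:line} holds.

The degree zero units $u = x_1x_0^{-1}$ and $v = x_2x_0^{-1}$ of $B[w^{-1}]$ satisfy $vu = q_{012}uv$. Taking determinants shows that they cannot act on a nonzero finite-dimensional space. This proves (a).

For (b), consider the chain $L \supseteq Lx_2 \supseteq Lx_1x_2 \supseteq Lw$. Up to a shift and a rescaling of the variables, its factors are the modules $L/Lx_c$ with $c \in \{0,1,2\}$. Let $P$ be one of the factors, and write $\{a,b,c\} = \{0,1,2\}$. Then $P$ is one-dimensional in each large degree. The elements $x_a$ and $x_b$ act injectively on it, again by the remark, and the other variables act as zero. So $\ol{P}$ is simple. The module $P[x_a^{-1}]$ is $\rTors B$-torsionfree, is one-dimensional in every degree, and has the same image in $X$ as $P$. Hence $\Hom_X(O(m), \ol{P}) \neq 0$ for all $m$.

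Let $\lambda(P) \in \kk^{\times}$ be the scalar by which $z = x_bx_a^{-1}$ acts on $P[x_a^{-1}]_0$. It depends only on the isomorphism class of $\ol{P}$, and it is defined in the same way for each $\Phi^iP$. Since $x_azx_a^{-1} = q_{ba}z$, the element $z$ acts on $P[x_a^{-1}]_m$ by $q_{ba}^m\lambda(P)$. Also $\phi(z) = q_{ba}^2q_{bc}q_{ca}z$. Therefore
\[
\lambda(\Phi P) = q_{ba}^{-3} \cdot q_{ba}^2q_{bc}q_{ca} \cdot \lambda(P) = q_{abc}\lambda(P).
\]
As $q_{abc} = q_{012}^{\pm 1}$ has infinite order, the objects $\Phi^i\ol{P}$ are pairwise nonisomorphic. So Proposition~\ref{prop:counter} applies.
\end{example}

\begin{example}
\label{ex:sklyanin}
Let $\kk$ be algebraically closed of characteristic zero. Let $B$ be the three-dimensional Sklyanin algebra attached to a smooth elliptic curve $E$ and a translation $\sigma$. We use the following known facts.
\begin{enumerate}
\item $B$ is a noetherian Artin--Schelter regular domain, generated in degree one, with Hilbert series $(1-t)^{-3}$. It has a central element $g$ of degree $3$ such that $B/gB$ is a twisted homogeneous coordinate ring of $(E, \sigma)$, and in particular a domain \cite{ATV90, ATV91}.
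\item There is an equivalence $\rQgr \,(B/gB) \simeq \Qcoh E$. It sends the shifts of $B/gB$ to invertible sheaves, and under it the shift functor permutes the skyscraper sheaves by $\sigma^{\pm 1}$ \cite{AV90}.
\item If $\sigma$ has finite order, then $B$ is finite over its center. If $\sigma$ has infinite order, then $B[g^{-1}]_0$ is a simple ring \cite[Theorems 7.1 and 7.3]{ATV91}.
\end{enumerate}

Suppose that $\sigma$ has infinite order. Take $w = g$ and $L = B/\ell B$ for any nonzero $\ell \in B_1$. Hypothesis~\ref{hyp:line} holds by (1) and the remark. The ring $B[g^{-1}]_0$ is simple and infinite-dimensional, so it has no nonzero finite-dimensional modules. Each graded piece of a graded $B[g^{-1}]$-module is a module over this ring, and (a) follows.

By (2), the composition factors of $\ol{L/Lg}$ are skyscraper sheaves on $E$. Each of them receives a nonzero morphism from every invertible sheaf, and hence from every $O(m)$. The functor $\Phi$ is the shift by $-3$, so it moves these sheaves by $\sigma^{\pm 3}$, which has no finite orbits. Thus (b) holds, and Proposition~\ref{prop:counter} applies.
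\end{example}

\begin{theorem}
\label{thm:dichotomy}
Let $B$ be a skew polynomial ring with arbitrary parameters $q_{ij}$, or a Sklyanin algebra as in Example~\ref{ex:sklyanin} with arbitrary $\sigma$. Then conditions (i)--(iv) of Theorem~\ref{thm:main3} are equivalent for $X = \rQgr B$.
\end{theorem}
\begin{proof}
The implication (i) $\Rightarrow$ (ii) is Theorem~\ref{thm:local}, and (ii) $\Rightarrow$ (iii) is clear. If (iv) fails, then after renumbering the variables we are in the situation of Example~\ref{ex:skew} or Example~\ref{ex:sklyanin}. So (iii) fails by Proposition~\ref{prop:counter}.

It remains to prove (iv) $\Rightarrow$ (i). A Sklyanin algebra with $\sigma$ of finite order is finite over its center, so Proposition~\ref{prop:graded} applies. For a skew polynomial ring, let $B'$ be the Zhang twist of $B$ by the automorphism $x_i \mapsto q_{0i}x_i$. Twisting gives an equivalence $\rGr B \simeq \rGr B'$ which preserves underlying graded vector spaces \cite[Theorem 3.1]{Zha96}, and hence $X \simeq \rQgr B'$. The algebra $B'$ is the skew polynomial ring with parameters $q_{0i}q_{ij}q_{0j}^{-1} = q_{0ij}$. These are roots of unity, so some power of each variable is central in $B'$. Thus $B'$ is finite over its center, and Proposition~\ref{prop:graded} applies again.
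\end{proof}

The closed subcategory $\mc{Z}$ of Proposition~\ref{prop:counter} is still described by a $Y$-closed ideal, as Theorem~\ref{thm:ideals} guarantees. Thus for generic noncommutative projective spaces the classification by ideals remains available, although no classification of the form $Z \mapsto \pi(Z)$ by closed subcategories of $X$ is possible.

\begin{thebibliography}{ATV91}

\bibitem[ATV90]{ATV90} M. Artin, J. Tate, and M. Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift, Vol. I, Progr. Math. 86, Birkh\"auser, 1990, 33--85.

\bibitem[ATV91]{ATV91} M. Artin, J. Tate, and M. Van den Bergh, \emph{Modules over regular algebras of dimension $3$}, Invent. Math. 106 (1991), 335--388.

\bibitem[AV90]{AV90} M. Artin and M. Van den Bergh, \emph{Twisted homogeneous coordinate rings}, J. Algebra 133 (1990), 249--271.

\bibitem[AZ94]{AZ94} M. Artin and J. J. Zhang, \emph{Noncommutative projective schemes}, Adv. Math. 109 (1994), 228--287.

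\bibitem[Bra]{Bra} M. Brandenburg, \emph{Rosenberg's reconstruction theorem (after Gabber)}, arXiv:1310.5978.

\bibitem[Gab62]{Gab62} P. Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France 90 (1962), 323--448.

\bibitem[Kan15]{Kan15} R. Kanda, \emph{Classification of categorical subspaces of locally noetherian schemes}, Doc. Math. 20 (2015), 1403--1465.

\bibitem[Kan19]{Kan19} R. Kanda, \emph{Non-exactness of direct products of quasi-coherent sheaves}, Doc. Math. 24 (2019); arXiv:1810.08752.

\bibitem[Let07]{Let07} E. S. Letzter, \emph{A remark on closed noncommutative subspaces}, Proc. Amer. Math. Soc. 135 (2007); arXiv:math/0505549.

\bibitem[Low04]{Low04} W. Lowen, \emph{A generalization of the Gabriel--Popescu theorem}, J. Pure Appl. Algebra 190 (2004), 197--211.

\bibitem[Pop73]{Pop73} N. Popescu, \emph{Abelian categories with applications to rings and modules}, Academic Press, 1973.

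\bibitem[Rog24]{Rog24} D. Rogalski, \emph{Closed subcategories of quotient categories}, arXiv:2411.13706.

\bibitem[Ros95]{Ros95} A. L. Rosenberg, \emph{Noncommutative algebraic geometry and representations of quantized algebras}, Kluwer, 1995.

\bibitem[Smi02]{Smi02} S. P. Smith, \emph{Subspaces of non-commutative spaces}, Trans. Amer. Math. Soc. 354 (2002), 2131--2171.

\bibitem[SZ98]{SZ98} S. P. Smith and J. J. Zhang, \emph{Curves on quasi-schemes}, Algebr. Represent. Theory 1 (1998), 311--351.

\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \texttt{https://stacks.math.columbia.edu}.

\bibitem[Zha96]{Zha96} J. J. Zhang, \emph{Twisted graded algebras and equivalences of graded categories}, Proc. London Math. Soc. (3) 72 (1996), 281--311.

\end{thebibliography}

\end{document}
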